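\documentclass[reprint,amsmath,amssymb,pra]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Time-optimal controlled-phase gates from always-on Ising interactions without quantum feedforward}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Here, we find the fastest controlled-phase gate without feedforward between two qubits that share an ancillary qubit through always-on Ising interactions of arbitrary strengths $g\geq g'$. One shaped pulse and one spin echo produce the gate and disentangle the ancilla, so no measurement is needed. We give the duration explicitly for every coupling ratio and gate angle, and we prove that no protocol without feedforward is faster, however strong its single-qubit controls. Even instantaneous feedforward saves less than $4/g$. The result also fixes the minimum time of the trilinear propagator in a three-spin Ising chain. The gates can run in parallel and generate two- or three-dimensional cluster states in a time independent of the system size.
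\end{abstract}

\maketitle

\section{Introduction}
A quantum computer needs interactions to entangle its qubits, and it needs those interactions to be harmless at all other times. Tunable couplers meet both demands, but each one adds hardware and a source of noise. This makes devices with permanent couplings attractive. Since coherence times are finite, it is important to know how fast a two-qubit gate in such a device can be.

Several architectures with always-on interactions are known. Zhou et al.~\cite{zhou} and Benjamin and Bose~\cite{benjamin} considered Heisenberg couplings. Le et al.~\cite{le} split an Ising array into commuting blocks and optimized the pulses numerically. Satoh et al.~\cite{satoh} placed an ancillary qubit between two data qubits, with Ising couplings $g\geq g'$. Their controlled-phase gate consists of an evolution of length $\pi/g'$ with a spin echo, a measurement of the ancilla, and a feedforward step. Every gate therefore carries the delay and the error of a readout. Gates that instead drive the middle qubit have been demonstrated~\cite{simakov}, recently by Glezer Moshe et al.~\cite{glezer} with very unequal couplings and numerically designed pulses.

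The speed of this three-qubit chain has been studied in magnetic resonance. For equal couplings, Khaneja, Glaser and Brockett~\cite{kgb} found a fast pulse for the trilinear propagator, which yields a gate between the outer qubits. They showed that it is extremal and explicitly deferred a complete proof of optimality. Other gates with equal couplings were treated in Refs.~\cite{khaneja07,yuan14}. For unequal couplings, Yuan, Zeier and Khaneja~\cite{yzk} optimized the transfer of a single coherence, and Van Damme et al.~\cite{vandamme} related the extremal equations to the motion of a rigid body. Carlini and Koike~\cite{carlini} studied gates at fixed energy, with exact solutions for equal couplings and perturbative ones otherwise. To our knowledge, the minimum gate time for unequal couplings has not been determined.

Here, we remove the measurement and the feedforward from the scheme of Satoh et al.\ at the smallest possible cost in time. We construct an exact gate for every $g$, $g'$ and gate angle, and we prove a matching lower bound that allows arbitrary single-qubit control of all three qubits. For $g=g'$ this proves the optimality of the pulse of Ref.~\cite{kgb}. For $g>g'$ our gate is strictly faster than that pulse applied with equalized couplings. It is also faster than the gate of Ref.~\cite{satoh} whenever readout and feedforward together take at least $4/g$.

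Section~\ref{sec:prelim} introduces the gates that we need. Section~\ref{sec:main} describes the scheme, its optimality and its use on a lattice, and Sec.~\ref{sec:conclusion} concludes. The proofs are given in the appendices.

\section{Controlled-phase gates and cluster states}
\label{sec:prelim}
Up to single-qubit rotations, the controlled-phase gate $\mathrm{diag}(1,1,1,e^{i\theta})$ on qubits A and C is
\begin{equation}
\hat V=\exp(i\varphi\hat Z_A\hat Z_C),\qquad \varphi=\theta/4 .
\end{equation}
Every entangling angle can be brought into the range $0<\theta\leq\pi$ by such rotations, so we assume $0<\varphi\leq\pi/4$. The case $\theta=\pi$ is the CZ gate.

Applying CZ to each edge of a lattice of qubits in $|+\rangle$ gives a cluster state. Two-dimensional cluster states support universal measurement-based computation~\cite{oneway}, and three-dimensional ones support its fault-tolerant version~\cite{rhg}. Both lattices are bipartite, which we will use to run all gates together.

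\section{Optimal interaction control via a shaped pulse and a spin echo}
\label{sec:main}
\subsection{Hamiltonian and allowed operations}
\label{sec:model}
We use the model of Ref.~\cite{satoh}. The data qubits A and C are coupled to an ancilla B. In the frame rotating at the qubit frequencies,
\begin{equation}
\label{eq:H}
\hat H=\frac{g}{4}\hat Z_A\hat Z_B+\frac{g'}{4}\hat Z_B\hat Z_C+\hat H_{\rm local}(t),
\end{equation}
where $g\geq g'>0$ are known and $\hat H_{\rm local}$ contains the single-qubit drives. As in Refs.~\cite{satoh,kgb}, strong single-qubit pulses are treated as instantaneous. While B is in its ground state $|\!\downarrow\rangle$, the couplings only shift the frequencies of A and C by known amounts. The interaction is then effectively off.

By a protocol \emph{without feedforward} we mean any protocol in which A and C receive predetermined single-qubit unitary controls. The ancilla may undergo any operation, including measurement, reset and coupling to a private memory. Its outcomes may be used on B, but not to correct A or C. The ancilla and its memory start in a fixed state. The protocol implements $\hat V$ if the resulting channel on A and C is $\hat V$.

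\subsection{Implementation of the gate}
\label{sec:gate}
We first define the parameters of the scheme. Let
\begin{equation}
m(\chi)=\left(\frac{\sin^2\chi}{g^2}+\frac{\cos^2\chi}{g'^2}\right)^{-1/2},
\end{equation}
which lies between $g'$ and $g$. The gate time is
\begin{equation}
\label{eq:T}
T_*=\frac{2}{gg'}\min_{w\geq g}\left[\pi w-\int_{\varphi}^{\pi-\varphi}\!\!\sqrt{w^2-m(\chi)^2}\,d\chi\right].
\end{equation}
The minimum is attained at the unique $W>g$ with
\begin{equation}
\label{eq:W}
\int_{\varphi}^{\pi-\varphi}\frac{W\,d\chi}{\sqrt{W^2-m(\chi)^2}}=\pi .
\end{equation}
We drive the ancilla with $\hat H_{\rm local}=\lambda(t)\hat X_B/2$, where
\begin{align}
\lambda&=\sqrt{W^2-g^2\sin^2\alpha-g'^2\cos^2\alpha},\label{eq:pulse}\\
\dot\alpha&=\frac{\lambda}{2},\qquad
\alpha(0)=\arctan\Big(\frac{g'}{g}\tan\varphi\Big).\label{eq:alpha}
\end{align}
This is a pendulum equation, as in the coherence transfer of Ref.~\cite{yzk}, and $\lambda(t)$ is a Jacobi dn function. We split $T_*$ into
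\begin{equation}
\label{eq:t12}
t_1=\frac{T_*}{2}+\frac{\pi}{W},\qquad t_2=\frac{T_*}{2}-\frac{\pi}{W}.
\end{equation}

The procedure has four steps. First, we rotate B from $|\!\downarrow\rangle$ to $|-\rangle$ and apply the drive for a time $t_1$.

Second, we perform a spin echo, which consists of one $\pi$ rotation on A and one on B,
\begin{equation}
\label{eq:echo}
\hat X_A\big[\hat Y_B\cos\alpha(t_1)+\hat Z_B\sin\alpha(t_1)\big].
\end{equation}

Third, we continue the same drive for a time $t_2$ and then apply $\hat X_A$. We show in Appendix~\ref{app:gate} that $t_2\geq0$ and that the evolution from the start of the drive is exactly
\begin{equation}
\label{eq:U}
\hat U=\hat Y_B\exp(-i\varphi\hat Z_A\hat X_B\hat Z_C).
\end{equation}

Finally, we rotate B from $|+\rangle$, where $\hat U$ leaves it, to $|\!\downarrow\rangle$. Up to a global phase, the net effect on any state of the data is
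\begin{equation}
|\Phi\rangle_{AC}|\!\downarrow\rangle_B\ \longmapsto\ \big(\hat V|\Phi\rangle_{AC}\big)|\!\downarrow\rangle_B .
\end{equation}
The gate is complete and the interaction is off again.

The echo can equally be placed on C. We then replace Eq.~(\ref{eq:echo}) by
\begin{equation}
\label{eq:echo2}
\hat X_C\big[\hat Z_B\cos\alpha(t_1)-\hat Y_B\sin\alpha(t_1)\big]
\end{equation}
and the last $\hat X_A$ by $\hat X_C$. This changes $\hat Y_B$ to $\hat Z_B$ in Eq.~(\ref{eq:U}) and gives the same gate.

If the strong pulses are inserted with a nonzero total duration $\delta$, the couplings act for that extra time. The propagator then changes by at most $(g+g')\delta/4$ in operator norm.

\subsection{Optimality of the gate}
Our main result is that this scheme cannot be made faster. \emph{For all $g\geq g'>0$ and $0<\theta\leq\pi$, every protocol without feedforward that implements $\hat V$ takes a time $T\geq T_*$.} The same bound holds if $\hat V$ is only a limit of protocols of duration at most $T$.

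The proof in Appendix~\ref{app:lower} follows two correlations with an idle reference system, $x(t)$ for A and $y(t)$ for C. Whatever the controls are, they satisfy
\begin{equation}
\label{eq:constraint}
x^2+y^2+\Big(\frac{2\dot x}{g}\Big)^2+\Big(\frac{2\dot y}{g'}\Big)^2\leq1 .
\end{equation}
For any given protocol we construct an input state for which $y$ vanishes at time $T/2$, while $x^2+y^2=1$ and $y\geq\sin\varphi$ at one end of the gate. Under Eq.~(\ref{eq:constraint}), the passage between these two situations takes at least $T_*/2$.

Equation~(\ref{eq:U}) holds for every state of B, and it is locally equivalent to the trilinear propagator $\exp(-i\varphi\hat Z_A\hat Z_B\hat Z_C)$. Conversely, that propagator gives $\hat V$ when $\hat Z_B=-1$. Hence $T_*$ is also the minimum time of the trilinear propagator. For $g=g'$, the drive is constant, $t_2=0$, and
\begin{equation}
T_*=\frac{\sqrt{\theta(4\pi-\theta)}}{g}.
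\end{equation}
These are the pulse and the duration of Ref.~\cite{kgb}, which are therefore globally optimal for $0<\theta\leq\pi$.

\subsection{Comparison with earlier schemes}
In Appendix~\ref{app:compare} we derive
\begin{align}
T_*&\leq\frac{\sqrt{\theta(4\pi-\theta)}}{g'},\label{eq:b1}\\
T_*&<\frac{\theta}{g'}+\frac{4}{g},\label{eq:b2}
\end{align}
where the first inequality is strict for $g>g'$. Its right side is the time of the pulse of Ref.~\cite{kgb} after $g$ has been reduced to $g'$ by refocusing. The other standard construction uses one coupling at a time~\cite{kgb} and takes $\theta/g'+2\pi/g$. For unequal couplings our gate is faster than both.

For the CZ gate and $\epsilon=g'/g$, we also have
\begin{equation}
\label{eq:b3}
g'T_*\leq\pi+4\arcsin\epsilon-2\arcsin(\epsilon^2).
\end{equation}
At $g=3g'$, for example, $T_*<1.37\,\pi/g'$. The two standard constructions take about $1.73\,\pi/g'$ and $1.67\,\pi/g'$.

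The CZ gate of Satoh et al.\ takes $\pi/g'+\tau_{\rm ff}$, where $\tau_{\rm ff}$ is the time for readout and feedforward. By Eq.~(\ref{eq:b2}), our gate is faster whenever $\tau_{\rm ff}\geq4/g$. For the stronger coupling in Ref.~\cite{glezer}, $g/2\pi\simeq182$~MHz, this threshold is $3.5$~ns.

No other use of feedforward can gain more. Appendix~\ref{app:compare} shows that a deterministic gate needs at least $\theta/g'$ even with instantaneous measurements and communication. The evolution time in Ref.~\cite{satoh} is thus optimal, and the exact time that ideal feedforward saves for a CZ gate is $T_*-\pi/g'<4/g$.

\subsection{Parallel generation of cluster states}
We now put data qubits on the vertices of a bipartite graph and an ancilla on each edge $e$. Every edge may have its own couplings and gate angle, and hence its own $t_1^e$, $t_2^e$ and $T_*^e$. An echo on a data qubit affects all of its edges, so the echoes must be coordinated.

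We choose one sublattice and flip all of its qubits at the time $t_c=\max_e t_1^e$. Each edge has exactly one flipped end, and its ancilla receives the corresponding pulse of Eq.~(\ref{eq:echo}) or (\ref{eq:echo2}). The ancilla is driven from $t_c-t_1^e$ to $t_c+t_2^e$ and rests in $|\!\downarrow\rangle$ at other times. When all ancillas have finished, we flip the same sublattice again.

Between the flips, the Hamiltonians of different edges share only the $\hat Z$ operators of data qubits, so they commute, like the blocks of Ref.~\cite{le}. Conjugation by the flips only changes signs of these operators. The total propagator is therefore the product of the three-qubit propagators above and of known $\hat Z$ rotations from the resting ancillas. All gates are exact, and the total time is
\begin{equation}
\max_e t_1^e+\max_e t_2^e<\frac32\max_e T_*^e\leq\frac{3\sqrt3\,\pi}{2g_{\min}},
\end{equation}
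where $g_{\min}$ is the weakest coupling. This bound depends neither on the size of the graph nor on its degree. With $\theta=\pi$ on all edges and the data in $|+\rangle$, we obtain the cluster states of Sec.~\ref{sec:prelim}. Our lower bound concerns a single edge, and we do not claim that this schedule is optimal for the whole lattice.

\section{Conclusion}
\label{sec:conclusion}
We have determined the minimum time of a controlled-phase gate through an always-on Ising ancilla without feedforward, for all couplings and gate angles. A shaped pulse with a single echo attains it, uses no measurement, and extends to inhomogeneous lattices. Within the model of two-level qubits with known couplings and fast single-qubit pulses, feedforward can save less than $4/g$ per gate. The corresponding optimum under a limit on the drive amplitude remains open.

\appendix
\section{The details of the pulse sequence}
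\label{app:gate}
We first check the parameters. The left side of Eq.~(\ref{eq:W}) is strictly decreasing in $W$. It tends to $\pi-2\varphi$ as $W\to\infty$. It diverges as $W\downarrow g$, because $g^2-m^2=O((\chi-\pi/2)^2)$. Thus Eq.~(\ref{eq:W}) has a unique solution. The derivative of the bracket in Eq.~(\ref{eq:T}) is $\pi$ minus this left side, so the solution is the minimizer. Using Eq.~(\ref{eq:W}) in Eq.~(\ref{eq:T}) gives
\begin{equation}
\label{eq:T2}
T_*=\frac{2}{gg'}\int_\varphi^{\pi-\varphi}\frac{m^2\,d\chi}{\sqrt{W^2-m^2}} .
\end{equation}

We relate $\chi$ to $\alpha$ by
\begin{equation}
m\cos\chi=g'\cos\alpha,\qquad m\sin\chi=g\sin\alpha ,
\end{equation}
which is consistent with $m=m(\chi)$. Then $\chi(0)=\varphi$ and
\begin{equation}
\lambda=\sqrt{W^2-m^2},\quad \frac{d\chi}{d\alpha}=\frac{gg'}{m^2},\quad
\dot\chi=\frac{gg'\lambda}{2m^2}.
\end{equation}
By Eq.~(\ref{eq:T2}), $\chi(T_*)=\pi-\varphi$ and $\alpha(T_*)=\pi-\alpha(0)$. By the symmetry $\chi\to\pi-\chi$, we have $\chi=\alpha=\pi/2$ at $t=T_*/2$.

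To see that $t_2\geq0$, let $f(\chi)=W/\sqrt{W^2-m^2}$ on $[\varphi,\pi-\varphi]$ and $f=0$ on the rest of $[0,\pi]$. We have $\int_0^\pi f\,d\chi=\pi$ and $\int_0^\pi m^2d\chi=gg'\int_0^\pi d\alpha=\pi gg'$. Therefore
\begin{equation}
\frac{WT_*}{2}-\pi=\int_0^\pi(f-1)\,\frac{m(\chi)^2-m(\varphi)^2}{gg'}\,d\chi .
\end{equation}
Since $g\geq g'$, both factors are nonnegative on $[\varphi,\pi-\varphi]$ and nonpositive elsewhere. Hence $WT_*\geq2\pi$, which is $t_2\geq0$.

Next, we compute the propagator. The operators
\begin{equation}
\hat\tau_1=\hat Z_A\hat Z_B,\quad \hat\tau_2=\hat Y_B\hat Z_C,\quad
\hat\tau_3=-\hat Z_A\hat X_B\hat Z_C
\end{equation}
multiply like Pauli matrices and commute with $\hat\Pi=\hat Z_A\hat Z_C$. In the frame defined by $\hat K(t)=e^{-i\alpha(t)\hat X_B/2}$, the Hamiltonian is
\begin{align}
\hat H'&=\frac{g\hat Z_A+g'\hat Z_C}{4}(\hat Z_B\cos\alpha+\hat Y_B\sin\alpha)+\frac{\lambda}{4}\hat X_B\nonumber\\
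&=\frac14(\bm h+\hat\Pi\bm N)\cdot\hat{\bm\tau},
\end{align}
with
\begin{align}
\bm h&=(g\cos\alpha,\ g'\sin\alpha,\ 0),\nonumber\\
\bm N&=(g'\cos\alpha,\ g\sin\alpha,\ -\lambda).
\end{align}
Equations~(\ref{eq:pulse}) and (\ref{eq:alpha}) give $2\dot\lambda=-(g^2-g'^2)\sin\alpha\cos\alpha$, and so
\begin{equation}
\label{eq:euler}
|\bm N|=W,\qquad \dot{\bm N}=\tfrac12\,\bm h\times\bm N .
\end{equation}
This is a rigid-body equation, as in Ref.~\cite{vandamme}. Let $\hat G(t)$ be the propagator of $\bm h\cdot\hat{\bm\tau}/4$. Then Eq.~(\ref{eq:euler}) says that
\begin{equation}
\label{eq:transport}
\bm N(t)\cdot\hat{\bm\tau}=\hat G(t)\,[\bm N(0)\cdot\hat{\bm\tau}]\,\hat G(t)^\dagger .
\end{equation}

In this frame the echo (\ref{eq:echo}) is $\hat E=\hat X_A\hat Y_B$, and the echo (\ref{eq:echo2}) is $\hat E=\hat Z_B\hat X_C$. Each commutes with all $\hat\tau_j$ and anticommutes with $\hat\Pi$. Moving $\hat E$ to the end of the sequence thus replaces $\hat\Pi$ by $-\hat\Pi$ for $t>t_1$. By Eq.~(\ref{eq:transport}), the term containing $\hat\Pi$ is constant, apart from this sign, in the interaction picture of $\hat G$. The evolution is therefore $\hat E\hat U'$, where
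\begin{align}
\hat U'&=\hat G(T_*)\exp\Big[-\frac i4(t_1-t_2)\hat\Pi\,\bm N(0)\cdot\hat{\bm\tau}\Big]\nonumber\\
&=-i\hat\Pi\,\hat G(T_*)\,\bm N(0)\cdot\hat{\bm\tau}/W .\label{eq:Uprime}
\end{align}
The second line uses $t_1-t_2=2\pi/W$.

It remains to find $\hat G(T_*)$. The vector $\bm N$ has azimuth $\chi$ and polar angle $\zeta$, with $\sin\zeta=m/W$ and $\cos\zeta=-\lambda/W$. Setting $\hat D=e^{-i\chi\hat\tau_3/2}e^{-i\zeta\hat\tau_2/2}$, we have $\bm N\cdot\hat{\bm\tau}=W\hat D\hat\tau_3\hat D^\dagger$. By Eq.~(\ref{eq:transport}),
\begin{equation}
\label{eq:G}
\hat G(t)=\hat D(t)\,e^{-i\psi(t)\hat\tau_3/2}\,\hat D(0)^\dagger
\end{equation}
for a smooth angle $\psi$ with $\psi(0)=0$. The generator of $\hat G$ has no $\hat\tau_3$ component, which gives $\dot\chi+\dot\psi\cos\zeta=0$. Thus $d\psi=W\,d\chi/\lambda$, and Eq.~(\ref{eq:W}) yields
\begin{equation}
\label{eq:psi}
\psi(T_*)=\pi,\qquad \psi(T_*/2)=\pi/2 .
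\end{equation}
We insert Eq.~(\ref{eq:G}) into Eq.~(\ref{eq:Uprime}) and use $\zeta(T_*)=\zeta(0)$ and $\hat\Pi\hat\tau_3=-\hat X_B$:
\begin{align}
\hat U'&=-\hat\Pi\hat D(T_*)\hat D(0)^\dagger=-\hat\Pi\,e^{-i(\pi-2\varphi)\hat\tau_3/2}\nonumber\\
&=-i\hat X_B\exp(-i\varphi\hat Z_A\hat X_B\hat Z_C).
\end{align}

Finally, we return to the original frame, where $\hat U=\hat X_A\hat K(T_*)\hat E\hat U'\hat K(0)^\dagger$. Since $\hat K(T_*)\hat K(0)=-i\hat X_B$, we have
\begin{equation}
\hat K(T_*)\hat Y_B(-i\hat X_B)\hat K(0)^\dagger=-\hat K(T_*)\hat K(0)\hat Z_B=\hat Y_B .
\end{equation}
This proves Eq.~(\ref{eq:U}). For the echo on C, the same calculation gives $\hat K(T_*)\hat K(0)\hat Y_B=\hat Z_B$.

\section{The details of the lower bound}
\label{app:lower}
Consider a protocol without feedforward that implements $\hat V$ in time $T$. By enlarging the memory of B, we may take all operations on B to be unitary and its initial state to be pure. In the interaction picture of all local controls, the Hamiltonian is
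\begin{equation}
\hat H_I=\frac14\big[g\,\bm n_A(t)\cdot\hat{\bm\sigma}_A+g'\,\bm n_C(t)\cdot\hat{\bm\sigma}_C\big]\hat b(t).
\end{equation}
Here $\bm n_A$ and $\bm n_C$ are unit vectors, and $\hat b$ is a Hermitian operator on B and its memory with $\hat b^2=1$. Since $\hat H_I$ is bounded, the state is Lipschitz continuous in time even if the pulses are instantaneous.

\subsection{A constraint on two correlations}
We add two idle reference qubits R and S and define
\begin{equation}
\bm x=\langle\hat X_R\,\hat{\bm\sigma}_A\rangle,\qquad
\bm y=\langle\hat Z_R\hat Z_S\,\hat{\bm\sigma}_C\rangle .
\end{equation}
The lengths $x=|\bm x|$ and $y=|\bm y|$ are Lipschitz and are unchanged by single-qubit rotations of A and C.

At almost every time, these vectors and their lengths are all differentiable. At such a time, choose fixed unit vectors with $x=\bm e_A\cdot\bm x$ and $y=\bm e_C\cdot\bm y$. The nonnegative function $x-\bm e_A\cdot\bm x$ has a minimum there, so $\dot x=\bm e_A\cdot\dot{\bm x}$. The same holds for $y$. The Heisenberg equation then shows that $x$, $2\dot x/g$, $y$ and $2\dot y/g'$ are the expectation values of
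\begin{align}
\hat O_1&=\hat X_R\,\bm e_A\cdot\hat{\bm\sigma}_A,\nonumber\\
\hat O_2&=\hat X_R\,(\bm e_A\times\bm n_A)\cdot\hat{\bm\sigma}_A\,\hat b,\nonumber\\
\hat O_3&=\hat Z_R\hat Z_S\,\bm e_C\cdot\hat{\bm\sigma}_C,\nonumber\\
\hat O_4&=\hat Z_R\hat Z_S\,(\bm e_C\times\bm n_C)\cdot\hat{\bm\sigma}_C\,\hat b .
\end{align}
These operators anticommute in pairs and satisfy $\hat O_j^2\leq1$. We apply the known uncertainty relation for such operators~\cite{toth,wehner}: with $o_j=\langle\hat O_j\rangle$,
\begin{equation}
\Big(\sum_jo_j^2\Big)^2\leq\Big\langle\Big(\sum_jo_j\hat O_j\Big)^2\Big\rangle\leq\sum_jo_j^2 .
\end{equation}
Hence $\sum_jo_j^2\leq1$, which is Eq.~(\ref{eq:constraint}).

We call a Lipschitz path $(x,y)$ \emph{admissible} if it satisfies Eq.~(\ref{eq:constraint}) almost everywhere. The case of equality defines the metric that Refs.~\cite{khaneja07,yzk} obtained from four particular coherences under control of the middle spin. The argument above makes it a constraint on every protocol and every input.

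\subsection{Choice of the input state}
Suppose that A starts in the eigenstate $|a\rangle$ of $\hat Z_A$, with $a=\pm1$, and that C starts with Bloch vector $\bm n$. The Bloch vector of C at time $t$ is an affine function $\bm c_a(t)+L_a(t)\bm n$. We impose on two vectors $\bm v_\pm\in\mathbb R^3$ the conditions
\begin{equation}
\label{eq:kernel}
L_+(T/2)\bm v_+=L_-(T/2)\bm v_-,\qquad (\bm v_++\bm v_-)_z=0 .
\end{equation}
These are four homogeneous linear equations in six unknowns, so they have a nonzero solution. We write it as $\bm v_a=p_a\bm n_a$, with unit vectors $\bm n_a$ and $p_a\geq0$, and scale it so that $p_++p_-=1$. Our input is
\begin{equation}
\label{eq:input}
|\Psi\rangle=\sum_{a,k=\pm1}\sqrt{\frac{p_a}{2}}\,e^{i\gamma_{ak}}\,
|a\rangle_R|k\rangle_S|a\rangle_A|k\bm n_a\rangle_C ,
\end{equation}
where $|\bm n\rangle$ has Bloch vector $\bm n$. The phases $\gamma_{ak}$ are chosen below and do not affect $\bm y$. The sum over $k$ cancels $\bm c_a$, so
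\begin{equation}
\bm y(t)=L_+(t)\bm v_+-L_-(t)\bm v_-,\qquad y(T/2)=0 .
\end{equation}

Let $M_\gamma$ be the rotation by $\gamma$ about the $z$ axis, and write $\bm v_\pm=M_{\pm\varphi}(\bm u\pm\bm d)$. By Eq.~(\ref{eq:kernel}), $u_z=0$. The gate $\hat V$ rotates the Bloch vector of C by $M_{-2a\varphi}$. Therefore
\begin{align}
y(0)&=|(M_\varphi+M_{-\varphi})\bm d+(M_\varphi-M_{-\varphi})\bm u|,\nonumber\\
y(T)&=|(M_\varphi+M_{-\varphi})\bm d-(M_\varphi-M_{-\varphi})\bm u| .
\end{align}
The term with $\bm u$ has length $2|\bm u|\sin\varphi$. The term with $\bm d$ has length at least $2|\bm d|\cos\varphi\geq2|\bm d|\sin\varphi$. The parallelogram law gives
\begin{align}
y(0)^2+y(T)^2&\geq8(|\bm u|^2+|\bm d|^2)\sin^2\varphi\nonumber\\
&=4(p_+^2+p_-^2)\sin^2\varphi\geq2\sin^2\varphi .
\end{align}
So $y\geq\sin\varphi$ at one end of the gate.

At that end the state has the form (\ref{eq:input}), up to single-qubit rotations, with some unit vectors $\bm n'_a$. For each $k$, we choose the phases so that the two states of C have a nonnegative overlap there. This overlap is $[(1+\bm n'_+\cdot\bm n'_-)/2]^{1/2}$. Evaluating $\langle\hat X_R\hat X_A\rangle$ and $\bm y$, we find
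\begin{align}
x^2&\geq2p_+p_-(1+\bm n'_+\cdot\bm n'_-),\nonumber\\
y^2&=p_+^2+p_-^2-2p_+p_-\,\bm n'_+\cdot\bm n'_- .
\end{align}
The right sides add up to one, so $x^2+y^2=1$ by Eq.~(\ref{eq:constraint}). Admissibility is invariant under time reversal. Starting from this end, we thus obtain an admissible path with
\begin{align}
&x(0)=\sqrt{1-y(0)^2},\nonumber\\
&y(0)\geq\sin\varphi,\qquad y(t_0)=0,\label{eq:ends}
\end{align}
where $t_0=T/2$.

\subsection{The shortest admissible path}
\label{app:path}
We now show that every admissible path obeying Eq.~(\ref{eq:ends}) has $t_0\geq T_*/2$.

First, we reduce to $y(0)=\sin\varphi$. If $s=\sin\varphi/y(0)<1$, we replace $(x,y)$ by $(\sqrt{1-s^2+s^2x^2},\,sy)$. This multiplies $1-x^2-y^2$ and $\dot y^2$ by $s^2$, and it multiplies $\dot x^2$ by at most $s^2$. The new path is admissible, starts at $(\cos\varphi,\sin\varphi)$, and has the same $t_0$.

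Second, we build a comparison path from Appendix~\ref{app:gate}. Let the unit vector $\bm q=(-y_*,x_*,r)$ solve $\dot{\bm q}=\bm h\times\bm q/2$ with $\bm q(0)=(-\sin\varphi,\cos\varphi,0)$. It stays orthogonal to $\bm N$ by Eq.~(\ref{eq:euler}). The equation of motion and the orthogonality read
\begin{align}
2\dot x_*&=-gr\cos\alpha,\qquad 2\dot y_*=-g'r\sin\alpha,\nonumber\\
2\dot r&=gx_*\cos\alpha+g'y_*\sin\alpha,\nonumber\\
2r\dot\alpha&=gx_*\sin\alpha-g'y_*\cos\alpha .\label{eq:q}
\end{align}
Applying the rotation (\ref{eq:G}) to $\bm q(0)$ gives
\begin{align}
r&=\sin\zeta\sin\psi,\nonumber\\
y_*&=\sin\chi\cos\psi+\cos\chi\cos\zeta\sin\psi .
\end{align}
By Eq.~(\ref{eq:psi}), $r>0$ on $(0,T_*/2]$ and $y_*(T_*/2)=0$. Also $1/r=O(1/t)$ as $t\to0$, since $\dot\psi(0)>0$.

Third, we define
\begin{equation}
P=-\frac{2\cos\alpha}{gr},\qquad Q=-\frac{2\sin\alpha}{g'r}.
\end{equation}
The last two lines of Eq.~(\ref{eq:q}) give $\dot P=x_*/r^2$ and $\dot Q=y_*/r^2$. Let
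\begin{align}
\bm\xi&=(x,\ y,\ 2\dot x/g,\ 2\dot y/g'),\nonumber\\
\bm\xi_*&=(x_*,\ y_*,\ -r\cos\alpha,\ -r\sin\alpha),
\end{align}
so that $|\bm\xi|\leq1=|\bm\xi_*|$. The function $F=P(x-x_*)+Q(y-y_*)$ then satisfies
\begin{equation}
\label{eq:F}
\dot F=\frac{\bm\xi\cdot\bm\xi_*-1}{r^2}\leq0 .
\end{equation}
Both paths are Lipschitz and start at the same point of the unit circle. Thus $1-x^2-y^2=O(t)$ on each, and Eq.~(\ref{eq:constraint}) makes their velocities $O(t^{1/2})$. Their difference is $O(t^{3/2})$, and so $F\to0$ as $t\to0$.

Finally, suppose that $t_0<T_*/2$. We extend $(x,y)$ as a constant after $t_0$, which keeps it admissible. At $T_*/2$ we have $P=0$ and $y=y_*=0$, so $F=0$ there too. Equation~(\ref{eq:F}) then forces $\bm\xi=\bm\xi_*$ almost everywhere. This is impossible, because $\dot y=0$ and $\dot y_*<0$ on $(t_0,T_*/2)$. Hence $t_0\geq T_*/2$, and $T\geq T_*$.

For a sequence of protocols of duration at most $T$ that converges to $\hat V$, we choose each input as above, with the end and the phases determined by the ideal gate. The resulting paths, extended as constants up to $T/2$, are uniformly Lipschitz. A subsequence converges uniformly, with weakly convergent derivatives. The limit is admissible because Eq.~(\ref{eq:constraint}) is convex, and it obeys Eq.~(\ref{eq:ends}) with $t_0=T/2$. So $T\geq T_*$ in this case as well.

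\section{The details of the comparison}
\label{app:compare}
Replacing $m$ by $g$ in Eq.~(\ref{eq:T}) can only increase the bracket, and does so strictly if $g>g'$. The minimum of the new bracket is $g\sqrt{\pi^2-(\pi-2\varphi)^2}$. This proves Eq.~(\ref{eq:b1}).

For Eq.~(\ref{eq:b3}) we take $w=g$. With $\nu=\sqrt{1-\epsilon^2}$, the integrand in Eq.~(\ref{eq:T}) is $g\nu|\cos\chi|/\sqrt{1-\nu^2\sin^2\chi}$, and so
\begin{equation}
T_*\leq\frac{4}{g'}\big[\arcsin\epsilon+\arcsin(\nu\sin\varphi)\big].
\end{equation}
At $\varphi=\pi/4$, the second arcsine equals $\pi/4-\frac12\arcsin(\epsilon^2)$.

For Eq.~(\ref{eq:b2}) we use the path $x=\cos\eta\cos\kappa$, $y=\sin\eta$, where $\eta(0)=\varphi$, $\kappa(0)=0$ and
\begin{equation}
\dot\eta=-\frac{g'}{2}\sin^2\kappa,\quad
\dot\kappa=\frac{\cos\kappa}{2}\,(g+g'\tan\eta\sin\kappa).
\end{equation}
With $\rho=\cos\eta\sin\kappa$, we find $2\dot x/g=-\rho\cos\kappa$ and $2\dot y/g'=-\rho\sin\kappa$, so the path is admissible. The angle $\kappa$ increases within $[0,\pi/2)$ until $\eta$ reaches zero at a finite time $t_0$. Up to that time $\dot\kappa\geq(g/2)\cos\kappa$. By Appendix~\ref{app:lower},
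\begin{equation}
\frac{T_*}{2}\leq t_0=\int_0^{t_0}(\sin^2\kappa+\cos^2\kappa)\,dt<\frac{2\varphi}{g'}+\frac{2}{g}.
\end{equation}

The bound with feedforward is an entanglement-rate argument in the spirit of Ref.~\cite{dur}. We allow finitely many rounds of instantaneous local measurements and communication, and require every branch to produce $\hat V$ by time $T$. We take the input $|{+}{+}\rangle_{AC}$ and refine the measurement record so that each branch is pure. Let $z$ be the length of the Bloch vector of C in a branch, and let $\bar z$ be its average.

Between measurements, the argument for $\hat O_3$ and $\hat O_4$ without the reference gives $z^2+(2\dot z/g')^2\leq1$. By convexity, $\bar z$ satisfies the same inequality. A measurement cannot decrease $\bar z$. Indeed, $(1-z)/2$ is the smaller Schmidt weight between C and the rest, whose average does not increase under local operations and communication~\cite{vidal}. Thus $\arccos\bar z$ grows at a rate of at most $g'/2$. It starts at zero and ends at $2\varphi$, so $T\geq\theta/g'$.

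\begin{thebibliography}{99}
\bibitem{zhou} X. Zhou, Z.-W. Zhou, G.-C. Guo, and M. J. Feldman, Phys. Rev. Lett. \textbf{89}, 197903 (2002).
\bibitem{benjamin} S. C. Benjamin and S. Bose, Phys. Rev. Lett. \textbf{90}, 247901 (2003).
\bibitem{le} N. H. Le, M. Cykiert, and E. Ginossar, arXiv:2110.07737.
\bibitem{satoh} T. Satoh, Y. Matsuzaki, K. Kakuyanagi, W. J. Munro, K. Semba, H. Yamaguchi, and S. Saito, arXiv:1501.07712.
\bibitem{simakov} I. A. Simakov et al., PRX Quantum \textbf{4}, 040321 (2023).
\bibitem{glezer} A. Glezer Moshe et al., arXiv:2612.31012.
\bibitem{kgb} N. Khaneja, S. J. Glaser, and R. Brockett, Phys. Rev. A \textbf{65}, 032301 (2002); arXiv:quant-ph/0106099.
\bibitem{khaneja07} N. Khaneja, B. Heitmann, A. Sp\"orl, H. Yuan, T. Schulte-Herbr\"uggen, and S. J. Glaser, Phys. Rev. A \textbf{75}, 012322 (2007).
\bibitem{yuan14} H. Yuan, D. Wei, Y. Zhang, S. Glaser, and N. Khaneja, Phys. Rev. A \textbf{89}, 042315 (2014).
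\bibitem{yzk} H. Yuan, R. Zeier, and N. Khaneja, arXiv:0710.0075.
\bibitem{vandamme} L. Van Damme, R. Zeier, S. J. Glaser, and D. Sugny, Phys. Rev. A \textbf{90}, 013409 (2014).
\bibitem{carlini} A. Carlini and T. Koike, arXiv:1209.0404.
\bibitem{oneway} R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. \textbf{86}, 5188 (2001).
\bibitem{rhg} R. Raussendorf, J. Harrington, and K. Goyal, Ann. Phys. \textbf{321}, 2242 (2006).
\bibitem{toth} G. T\'oth and O. G\"uhne, Phys. Rev. A \textbf{72}, 022340 (2005).
\bibitem{wehner} S. Wehner and A. Winter, J. Math. Phys. \textbf{49}, 062105 (2008).
\bibitem{dur} W. D\"ur, G. Vidal, J. I. Cirac, N. Linden, and S. Popescu, Phys. Rev. Lett. \textbf{87}, 137901 (2001).
\bibitem{vidal} G. Vidal, Phys. Rev. Lett. \textbf{83}, 1046 (1999).
\end{thebibliography}

\end{document}
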